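# Expander Decomposition by Local Computation: Near-Expanders and Induced Expanders without a Promise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study expander decomposition in the local computation model. An algorithm is given one vertex of a bounded-degree graph, inspects a small portion of the graph, and must name the part containing that vertex, consistently over all vertices. Sublinear algorithms of this kind have required a promise on the input, such as an excluded minor or a planted clustering. We remove the promise. For all constants $\epsilon,\delta>0$, we use $O(n^{1/2+\delta})$ probes per vertex, cut at most $\epsilon n$ edges, and guarantee that every part induces a $1/\operatorname{polylog} n$-expander. The exponent $1/2$ cannot be lowered. If the parts need only be near-expanders, $\tilde O(\sqrt n)$ probes suffice.

We start from an idea of [Gao et al. '19]: take the PageRank vectors of all vertices in the input graph, and extract clusters from them without measuring any cut. We then (1) sample from all these vectors in a correlated way, at $\tilde O(\sqrt n)$ probes per vertex; (2) find a scale at which each cluster is described by a few vectors; and (3) use this description to refine the clusters until they mix internally, and trim them to induced expanders.

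## 1 Introduction

An expander decomposition removes a small fraction of the edges of a graph so that every remaining piece is well connected. Every graph has one [KVV04], which lets an algorithm designed for expanders be applied to arbitrary inputs. Efficient constructions are known in the sequential [SW19], distributed [CS19] and streaming [FKM23] models.

All these constructions read the whole graph. In the *local computation* model [RTVX11], we want only the portion of the output that concerns a given vertex. The input is a simple graph $G=(V,E)$ on $V=[n]$ with maximum degree at most $d$. A *probe* $(v,i)$ returns the $i$-th neighbor of $v$, or reports that there is none. A *partition oracle* [HKNO09] receives a vertex, makes probes, and returns a name. Vertices with the same name form a part. Different queries share a random string and nothing else, and the cost is the number of probes per query.

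**Sublinear with a Promise vs Linear without One.** Such oracles are known in two opposite situations.

(I) If $G$ excludes a fixed minor, it breaks into pieces of constant size, and $\operatorname{poly}(d/\epsilon)$ probes find the piece of a vertex [KSS21].

(II) If $G$ consists of a few expanders with few edges between them, clustering oracles classify most vertices correctly with roughly $\sqrt n$ probes [Pen20, GKL+21].

A general graph may have pieces of all sizes, and no canonical partition on which independent queries could agree. Property testers for general graphs do use decompositions into expander-like pieces [GR99, KSS18], but in the analysis. As [KSS18] points out, the tester of [GR99] is unable to produce its decomposition. To our knowledge, no oracle with $o(n)$ probes was known for expander decomposition of general bounded-degree graphs.

### 1.1 Our Contributions

We determine the exponent of this problem. Say that $X\subseteq V$ *induces a $\phi$-expander* if $|E(S,X\setminus S)|\ge\phi\min\{|S|,|X\setminus S|\}$ for all $S\subseteq X$. Then $G[X]$ has conductance at least $\phi/d$.

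**Theorem 1.1.** *Fix $\epsilon,\delta\in(0,1)$, and let $n$ be sufficiently large. There is a partition oracle such that, for every graph $G$, with high probability:*

1. *at most $\epsilon dn$ edges join different parts;*
2. *every part induces a $\phi$-expander, where $\phi=(\log n)^{-O(1/(\epsilon\delta))}$;*
3. *every query makes $O(d^2n^{1/2+\delta})$ probes.*

Our key tool also gives a sharper bound when the expansion of a part may use edges that leave it. This is a simultaneous version of the near-expander property used in [SW19, GLN+19].

**Theorem 1.2.** *For $n^{-1/4}\le\epsilon<1$, there is a partition oracle making $d\sqrt n\cdot\operatorname{poly}(\log n/\epsilon)$ probes per query with the following guarantee. With high probability, at most $\epsilon dn$ edges join different parts, and for every $S\subseteq V$,*
$$|E(S,V\setminus S)|\ \ge\ \phi d\sum_{\text{parts }X}\min\{|X\cap S|,|X\setminus S|\},\qquad \phi=\Omega(\epsilon^4/\log^2 n).$$

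Both tasks require $\Omega(\sqrt n)$ probes, already for $d=3$, a small constant $\epsilon$, and any $\phi>0$ (Appendix A).

| Method | Promise | Parts | Probes |
|---|---|---|---|
| Partition oracle [KSS21] | excluded minor | constant size | $O(1)$ |
| Clustering oracles [Pen20, GKL+21] | planted expanders | close to the planted ones | about $\sqrt n$, depending on the promise |
| Reading the graph [KVV04, SW19] | none | induced expanders | $O(n)$ |
| This paper [Theorem 1.2] | none | near-expanders | $\tilde O(\sqrt n)$ |
| This paper [Theorem 1.1] | none | induced expanders | $O(n^{1/2+\delta})$ |

*Table 1: Results for constant $d$ and $\epsilon$.*

We bound probes only, and make no claim about seed length or computation between probes. It remains open to obtain induced expanders with $\tilde O(\sqrt n)$ probes and $\phi=\operatorname{poly}(\epsilon/\log n)$.

**Techniques.** The usual algorithm finds a sparse cut, removes it, and starts again in a new graph. Simulating each round locally multiplies the cost. Gao, Li, Nanongkai, Peng, Saranurak and Yingchareonthawornchai [GLN+19, Section 7] avoid this adaptivity in order to derandomize balanced cuts. They take the PageRank vectors of all vertices in the original graph, select level sets without computing cut sizes, and combine these sets afterwards. We follow this plan, with a birthday argument in place of their matrix inversion. This gives Theorem 1.2.

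Induced expansion does require us to examine the graph after cutting it. Here we borrow a second theme of [GLN+19], which is to reduce a sparse graph to a small dense instance. Our dense instance is a table of walk probabilities between a few *anchors*. Given the tables, each further round of cutting multiplies the cost by only $\operatorname{polylog} n$, and we show that $O(\log^{2/3}n)$ rounds suffice.

## 2 Overview

We introduce notation and state the four components of the algorithm.

A *step* from $v$ picks $i\in[2d]$ uniformly and moves to the $i$-th neighbor of $v$, staying put if there is none. Its transition matrix $W$ is symmetric and doubly stochastic. For $t\ge1$, a *$t$-walk* stops before each step with probability $1/(t+1)$, so its expected length is $t$. The law of its endpoint from $u$ is the *PageRank vector* $p_u^t$. This is row $u$ of
$$P_t=(I+t(I-W))^{-1}.$$

For a partition $\mathcal Z$, let $Z(u)$ be the part containing $u$. Let $\operatorname{cut}(\mathcal Z)$ be the number of edges between parts, divided by $dn$. It equals the probability that a step from a uniform vertex changes part. Let $G_{\mathcal Z}$ be $G$ without these edges, so that a step which picks one stays put. Its PageRank vectors are $p_u^{t,\mathcal Z}$.

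Unmarked norms are $\ell_1$ norms. The symbol $\mathbb E_u$ averages over a uniform vertex $u$, while $\mathbb E$ and $\Pr$ also average over the random choices under discussion. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

In the proof of Theorem 1.1, $\epsilon$ and $\delta$ are fixed, and
$$\Lambda=\lceil\ln^4n\rceil,\qquad k=\lceil n^{\delta/8}\rceil,\qquad r=\lceil 20/(\epsilon\delta)\rceil .$$
There $\tilde O$ hides factors $(\log n)^{O(r)}$, and the constant in $O(\epsilon)$ is absolute. Only polynomially many walks are used over all queries, so w.h.p. each $t$-walk has length $O(t\log n)$. Our probe bounds assume this event.

### 2.1 Sampling from All PageRank Vectors

Give each vertex $z$ an independent exponential *clock* $c_z$ of mean 1. For a distribution $p$ on $V$, let
$$\sigma(p)=\arg\max_z\ p(z)/c_z .$$
Then $\sigma(p)$ has law $p$, and close distributions usually receive the same sample. Section 5 shows that $\sigma(p_u^t)$ can be found locally.

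**Theorem 2.1.** *Let $t\ge1$ and $n^{-1/2}\le\xi<1$. There is an oracle for a map $\ell:V\to V$, making $d\sqrt n\operatorname{poly}(t,1/\xi,\log n)$ probes per query, such that:*

1. *for each $u$, $\Pr[\ell(u)\ne\sigma(p_u^t)]\le\xi$;*
2. *with probability at least $1-\xi$, every $u$ satisfies $p_u^t(\ell(u))\ge c_{\ell(u)}/(4\ln n)$.*

### 2.2 Reducing to Few Anchors

**Definition 2.2 (Frame).** A *frame* consists of a partition $\mathcal Y$, an integer $t\ge1$, a list $A_Y$ of at most $k$ vertices for each part $Y$, and an *anchor* $a(u)\in A_{Y(u)}$ for each vertex $u$. A *frame query* at $u$ returns the name of $Y(u)$, the list $A_{Y(u)}$, and $a(u)$.

For a refinement $\mathcal Z$ of $\mathcal Y$, let $\operatorname{leak}_u(\mathcal Z)$ be the probability that a $t$-walk in $G$ from $u$ ever leaves $Z(u)$. Define
$$\eta(\mathcal Z)=\mathbb E_u\big[\|p_u^t-p_{a(u)}^t\|+2\operatorname{leak}_u(\mathcal Z)\big].$$
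For a distribution $p$, let $\overline p$ be the law of $a(y)$ for $y\sim p$.

In Section 6 we prove:

**Theorem 2.3.** *There is an oracle for a frame with $t\le\Lambda^{2r}$ and $\mathbb E\,\eta(\mathcal Y)\le2\epsilon+o(1)$. It makes $\tilde O(dk\sqrt n)$ probes per query.*

### 2.3 From Few Anchors to Induced Expanders

A part of a frame may still be poorly connected. In Section 7 we refine the parts until most walks inside a part end with nearly the same distribution of anchors.

**Theorem 2.4.** *Given a frame, there is an oracle for a refinement $\mathcal Z$ of $\mathcal Y$ and, for each part $Z\subseteq Y$, a distribution $\rho_Z$ on $A_Y$, with the following property. For $T=\Lambda^9t^4$, the quantity*
$$\zeta=\eta(\mathcal Z)+\mathbb E_u\Big\|\overline{p_u^{T,\mathcal Z}}-\rho_{Z(u)}\Big\|$$
*has expectation $O(\eta(\mathcal Y)+\epsilon)$. A query makes $k^2n^{o(1)}$ frame queries and probes.*

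This guarantee holds on average, whereas expansion concerns every subset. Section 8 closes the gap.

**Theorem 2.5.** *Given a frame and the oracle of Theorem 2.4, there is an oracle for a partition $\mathcal X$ such that w.h.p. $\operatorname{cut}(\mathcal X)=O(\zeta)$ and every part induces an $\Omega(T^{-2}\log^{-3}n)$-expander. A query makes $\tilde O(dk)$ calls to the given oracles and $\tilde O(d^2\sqrt n)$ further probes.*

### 2.4 Putting Everything Together

*Proof of Theorem 1.1.* Compose Theorems 2.3, 2.4 and 2.5. Since $T=(\log n)^{O(r)}$, the expansion is as claimed. A query makes $d^2k^4n^{1/2+o(1)}=d^2n^{1/2+\delta/2+o(1)}$ probes, and $\mathbb E\operatorname{cut}(\mathcal X)=O(\epsilon)$.

Now run $O(\log n)$ independent copies. By Markov's inequality, w.h.p. some copy has cut $O(\epsilon)$. Estimate the cut of each copy within $\epsilon$, using $O(\epsilon^{-2}\log n)$ random steps taken from the shared string. Answer according to the copy with the smallest estimate, which w.h.p. has cut $O(\epsilon)$. Finally, rescale $\epsilon$ by an absolute constant. ∎

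## 3 Related Works

### 3.1 Local Graph Partitioning

Partition oracles were introduced for graphs that break into small pieces [HKNO09]. See [KSS21, KLS26] for the minor-free case. For graphs with large expanding pieces, the closest results are the clustering oracles of [Pen20, GKL+21] and the expander reconstruction of [KPS13]. The latter repairs a graph that is promised to be close to an expander, and it does so by adding edges. Recent local algorithms also treat spanning trees of expanders [PW26] and sparse cuts of dense graphs [MW26].

For general bounded-degree graphs, Lenzen and Levi [LL18] locally compute a Voronoi partition on the way to a spanner. Its cells need not expand, and many edges may join different cells.

### 3.2 Sources of Our Tools

The push procedure is from [ACL06]. Combining it with walks from the target is the bidirectional estimator of [LBG15]. Correlated sampling and exponential clocks appear in [KT02, BNS13, AS19]. Hutchcroft and Lopez [HL24] form random partitions by coupling the laws of random walks. Comparing walks from neighboring vertices through entropy is a standard method, see [BDKY15].

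Cutting in phases with rapidly decreasing sparsity follows [NS17, Wul17], as does [GLN+19]. Our reversible walks use the rotation maps of [RVW02]. We prove the versions of these tools that we need.

## 4 Structural Properties of PageRank Vectors

Everything in this section applies to any $G_{\mathcal Z}$ in place of $G$. We assume $n\ge36$.

For $s\le t$ we have $P_s^{-1}=\frac stP_t^{-1}+(1-\frac st)I$. Therefore
$$P_t=P_s\Big(\frac stI+\Big(1-\frac st\Big)P_t\Big).\tag{1}$$
Since these matrices commute, it follows that
$$\|p_u^t-p_u^sP_t\|=\|p_u^t-p_u^tP_s\|\le 2s/t.\tag{2}$$
If $\mathcal Z'$ refines $\mathcal Z$, walks in $G_{\mathcal Z}$ and $G_{\mathcal Z'}$ can be coupled until a newly cut edge is picked. The uniform distribution is stationary, so
$$\mathbb E_u\|p_u^{t,\mathcal Z}-p_u^{t,\mathcal Z'}\|\le2t\,(\operatorname{cut}(\mathcal Z')-\operatorname{cut}(\mathcal Z)).\tag{3}$$

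### 4.1 Short Walks Barely Change the Vector

**Lemma 4.1.** *Let $u$ be uniform. Let $v$ be obtained from $u$ either by exactly $s$ steps or by an $s$-walk. Then $\mathbb E\|p_u^t-p_v^t\|\le2\sqrt{(s/t)\ln n}$.*

*Proof.* Let $\lambda=s/t$. We may assume $\lambda\le1/2$, as otherwise the bound exceeds 2. Let $M$ be $W^s$ or $P_s$, respectively. In both cases $P_t\ge(1-\lambda)MP_t$ entrywise. For $W^s$, iterate $P_t\ge\frac t{t+1}WP_t$. For $P_s$, use (1).

Let $h\le\ln n$ be the average entropy of the vectors $p_u^t$. Since $v$ is also uniform,
$$\mathbb E\,\mathrm{KL}(p_v^t\,\|\,p_u^t)=\mathbb E_u\sum_z(MP_t)(u,z)\ln\frac1{p_u^t(z)}-h\le\frac h{1-\lambda}-h\le2\lambda\ln n .$$
Pinsker's inequality $\|p-q\|^2\le2\,\mathrm{KL}(p\|q)$ and Jensen's inequality finish the proof. ∎

We also need to control all vertices of a walk at once. For $U\subseteq V$, let
$$\operatorname{osc}_t(U)=\sum_z\Big(\max_{u\in U}p_u^t(z)-\min_{u\in U}p_u^t(z)\Big).$$

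**Lemma 4.2.** *Let $t\le n$, and let $U$ be the vertex set of an $s$-walk from a uniform vertex. Then $\mathbb E\min\{1,\operatorname{osc}_t(U)\}\le30\sqrt{s/t}\,\ln^{3/2}n$.*

*Proof.* By Jensen's inequality, it suffices to prove the bound with $m$ in place of $s$ for a walk $x_0,\dots,x_m$ of fixed length. Let $\lambda=m/t$. We may assume $m\ge1$ and $\lambda\le1/2$. Put $\beta=t/(t+1)$ and
$$F_i=(1-\beta)\sum_{j<i}\beta^j\mathbf 1_{x_j},\qquad M_i=\beta^ip_{x_i}^t+F_i .$$
Each $M_i$ is a distribution, and $\|F_m\|=1-\beta^m\le\lambda$. The identity $P_t=(1-\beta)I+\beta WP_t$ shows that $(M_i)$ is a martingale.

Let $e_z=\mathbb E|M_m(z)-M_0(z)|$. By Lemma 4.1,
$$\sum_ze_z\le2\sqrt{\lambda\ln n}+2\lambda\le4\sqrt{\lambda\ln n}.$$
Let $\Delta(z)=\max_i|M_i(z)-M_0(z)|\le1$. Doob's maximal inequality gives $\Pr[\Delta(z)\ge y]\le e_z/y$. Integrating over $y\in[n^{-2},1]$ gives $\mathbb E\Delta(z)\le n^{-2}+2e_z\ln n$. Since $1/n\le\lambda$, we get
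$$\mathbb E\|\Delta\|\le\lambda+8\sqrt\lambda\ln^{3/2}n.$$
For every $i$ we have, coordinatewise,
$$M_0-\Delta-F_m\le p_{x_i}^t\le(M_0+\Delta)/(1-\lambda).$$
Hence $\operatorname{osc}_t(U)\le3\lambda+3\|\Delta\|$, and the claim follows. ∎

### 4.2 Close Vectors Receive the Same Sample

**Lemma 4.3.** *Let $0\le w^-\le w^+$ be vectors with $w^+\neq0$. With probability at least $\|w^-\|/\|w^+\|$, some $z$ satisfies $w^-(z)/c_z>w^+(z')/c_{z'}$ for all $z'\ne z$.*

*Proof.* These events are disjoint for different $z$. If $w^-(z)>0$, the event for $z$ says that an exponential variable of rate $w^-(z)$ is smaller than an independent one of rate $\sum_{z'\ne z}w^+(z')$. Its probability is at least $w^-(z)/\|w^+\|$. ∎

Take $w^-$ and $w^+$ to be the coordinatewise minimum and maximum of a family of distributions. We obtain
$$\Pr[\sigma(p)\ne\sigma(q)]\le\|p-q\|,\qquad \Pr[\sigma(p_u^t)\text{ is not constant on }U]\le\min\{1,\operatorname{osc}_t(U)\}.\tag{4}$$

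## 5 Near-Expander Decomposition

### 5.1 Proof of Theorem 2.1

Write $p_u=p_u^t$. Set $\tau=n^{-1/2}$, $\gamma=\xi/10$, and $h_z=\gamma c_z/(2\ln n)$. We estimate $p_u(z)$ with additive precision about $h_z$. Only vertices with small clocks need high precision, and there are few of them.

> **Algorithm 1: Sample$(u)$**
>
> Output: the vertex $\ell(u)$.
>
> 1. Set $f=0$ and $R=\mathbf 1_u$. While some $v$ has $x:=R(v)>\tau$, take the first such $v$ and *push*: add $x/(t+1)$ to $f(v)$, set $R(v)=0$, and then add $\frac{tx}{t+1}W(v,\cdot)$ to $R$.
> 2. For each $z$ with $h_z\ge\tau$, set $\hat p(z)=f(z)$.
> 3. For each other $z$, run $N_z=\lceil12\tau\ln n/(\gamma h_z)\rceil$ independent $t$-walks from $z$. Set $\hat p(z)$ to $f(z)$ plus the average of $R$ over their endpoints.
> 4. Return a maximizer of $\hat p(z)/c_z$.

The walks in line 3 come from the shared string and do not depend on $u$.

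**Probes.** A push lowers $\|R\|$ by at least $\tau/(t+1)$. So line 1 makes at most $d(t+1)\sqrt n$ probes.

Except with probability $1/n$, all clocks are at least $n^{-2}$. Since $\int_{n^{-2}}^\infty e^{-x}x^{-1}dx=O(\log n)$, vertices with such clocks contribute $O(t\sqrt n\gamma^{-2}\log^3n)$ steps to line 3 in expectation. We abort and return $u$ if line 3 exceeds $1/\gamma$ times this bound. This happens with probability at most $\gamma+1/n$.

**Accuracy.** Pushes preserve the identity $p_u=f+RP_t$. By symmetry of $P_t$,
$$p_u(z)=f(z)+\mathbb E_{y\sim p_z}R(y),\qquad 0\le R\le\tau .$$
We claim that, except with probability $1/n$,
$$|\hat p(z)-p_u(z)|\le\gamma p_u(z)+h_z\quad\text{for all }u,z.\tag{5}$$
This is immediate when $h_z\ge\tau$. Otherwise we average $N_z$ variables in $[0,\tau]$ with some mean $\mu\le p_u(z)$. By Bernstein's inequality, the error exceeds $\gamma\mu+h_z$ with probability at most $2\exp(-N_z\gamma h_z/(3\tau))\le2n^{-4}$. A union bound proves (5).

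Call $p_u(z)/c_z$ the *score* of $z$, and let $S_u$ be the largest score. As $1/S_u$ is exponential with mean 1, we have $S_u\ge1/(2\ln n)$ for all $u$, except with probability $1/n$.

On these events every score is estimated within $2\gamma S_u$. So $\ell(u)$ has score at least $(1-4\gamma)S_u\ge1/(4\ln n)$, which proves item 2.

Apply Lemma 4.3 to $(1-4\gamma)p_u$ and $p_u$. With probability at least $1-4\gamma$, only $\sigma(p_u)$ has score at least $(1-4\gamma)S_u$. The total failure probability is at most $5\gamma+3/n\le\xi$, which proves item 1. ∎

### 5.2 Testing Closeness

A *$\kappa$-test* for a quantity $x$ is a procedure that w.h.p. accepts if $x\le\kappa/8$ and rejects if $x>\kappa$.

**Corollary 5.1.** *For constant $\kappa\in(0,1)$, there is a $\kappa$-test for $\|p_u^t-p_v^t\|$ making $d\sqrt n\operatorname{poly}(t,\log n)$ probes.*

*Proof.* Let $x=\|p_u^t-p_v^t\|$. The probability that $\sigma(p_u^t)\ne\sigma(p_v^t)$ is at most $x$ by (4). It is at least $x/2$, as for any coupling. Run $O(\log n)$ independent copies of Theorem 2.1 with $\xi=\kappa/100$. Accept if $\ell(u)\ne\ell(v)$ in at most a $\kappa/4$ fraction of them. ∎

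### 5.3 Proof of Theorem 1.2

Let $s=\epsilon^{-2}\ln n$ and $t=s^2$. Take $\ell$ from Theorem 2.1 at scale $s$, with $\xi=\epsilon$. For each $u$, run a $0.4$-test for $\|p_u^t-p_{\ell(u)}^t\|$. Group the accepted vertices by $\ell(u)$, and make every rejected vertex a singleton.

By Lemma 4.1 and (4), a step from a uniform vertex changes $\ell$ with probability at most $4\epsilon$. Since $\sigma(p_u^s)$ has law $p_u^s$, Lemma 4.1 also gives $\mathbb E\|p_u^t-p^t_{\sigma(p_u^s)}\|\le2\epsilon$. By Markov's inequality, an $O(\epsilon)$ fraction of vertices is rejected in expectation. So the expected cut is $O(\epsilon)$.

Suppose all tests are correct. Fix $S\subseteq V$ and let $h(u)=p_u^t(S)$. Counting the steps of a $t$-walk that cross the cut gives
$$\sum_u|h(u)-\mathbf 1_S(u)|\le t\,|E(S,V\setminus S)|/d .$$
On a part $X$, the function $h$ varies by at most $0.4$. So either $h\le0.7$ on all of $X$, or $h\ge0.3$ on all of $X$. In both cases $X$ contributes at least $0.3\min\{|X\cap S|,|X\setminus S|\}$ to the left side. This gives $\phi=0.3/t$. Amplify and rescale $\epsilon$ as in Section 2.4. ∎

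## 6 Constructing a Frame

In this section we prove Theorem 2.3. We cluster at $r+1$ scales. Cluster sizes lie between $1$ and $n$, so at a typical scale they grow only slightly.

Let $t_j=\Lambda^{2j}$ for $0\le j\le r$. Let $\ell_j$ be independent copies of Theorem 2.1 at scales $t_j$, with $\xi=1/(t_r\ln n)$.

> **Algorithm 2: Frame**
>
> 1. Pick $J\in\{0,\dots,r-1\}$ uniformly. Set $t=\Lambda t_J$, so that $t_{J+1}=\Lambda t$.
> 2. The parts of $\mathcal Y$ are the nonempty sets $Y_z=\ell_{J+1}^{-1}(z)$.
> 3. For each $z$, draw $k-1$ samples $y\sim p_z^{t_{J+1}}$. The list $A_{Y_z}$ consists of $z$ and the vertices $\ell_J(y)$.
> 4. For $u\in Y_z$, set $a(u)=\ell_J(u)$ if this vertex is in $A_{Y_z}$. Otherwise set $a(u)=z$.

A frame query runs $O(k)$ walks and makes $O(k)$ calls to Algorithm 1. This gives the probe bound.

By Lemma 4.2 and (4),
$$\mathbb E\operatorname{leak}_u(\mathcal Y)\le30\Lambda^{-1/2}\ln^{3/2}n+(t+1)\xi=o(1).$$
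By Lemma 4.1,
$$\mathbb E\|p_u^t-p^t_{\ell_J(u)}\|\le2\sqrt{\ln n/\Lambda}+2\xi=o(1).$$
It remains to show that $\Pr[a(u)\ne\ell_J(u)]\le\epsilon+o(1)$. Let $B(u)$ be the set of $v\in Y(u)$ with $\ell_J(v)=\ell_J(u)$.

**Claim 6.1.** *With probability at least $1-\epsilon$, we have $|B(u)|\ge n^{-\delta/10}|Y(u)|$.*

*Proof.* Fix the maps $\ell_j$ and regard them as random variables of a uniform vertex $u$. Write $\mathsf H$ for entropy, and let
$$e_j=\Pr_u[\ell_{j+1}(u)\ne\ell_{j+1}(\ell_j(u))].$$
Fano's inequality gives $\mathsf H(\ell_{j+1}\mid\ell_j)\le\ln2+e_j\ln n$. By independence of the copies, Lemma 4.1 and (4), we have $\mathbb Ee_j\le2\sqrt{\ln n}/\Lambda+3\xi=o(1)$. The chain rule gives
$$\sum_{j<r}\mathsf H(\ell_j\mid\ell_{j+1})=\mathsf H(\ell_0)-\mathsf H(\ell_r)+\sum_{j<r}\mathsf H(\ell_{j+1}\mid\ell_j).$$
Therefore
$$\mathbb E\ln\frac{|Y(u)|}{|B(u)|}=\mathbb E\,\mathsf H(\ell_J\mid\ell_{J+1})\le\Big(\frac1r+o(1)\Big)\ln n\le\frac{\epsilon\delta}{10}\ln n .$$
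The logarithm is nonnegative, so Markov's inequality applies. ∎

Below, $c_z$ denotes the clocks of $\ell_{J+1}$.

**Claim 6.2.** *With probability $1-o(1)$, the part $Y_z$ containing $u$ satisfies $c_z|Y_z|\ge\ln^{-2}n$.*

*Proof.* Let $b=\ln^{-2}n$. A nonempty part violating the inequality has $c_z<b$ and at most $\min\{n,b/c_z\}$ vertices. The expected total size of such parts is at most
$$n\int_0^b\min\{n,b/x\}\,dx=nb(1+\ln n)=o(n).\qquad∎$$

Suppose the conclusions of both claims hold, as well as item 2 of Theorem 2.1 for $\ell_{J+1}$. By symmetry of PageRank,
$$p_z^{t_{J+1}}(B(u))=\sum_{v\in B(u)}p_v^{t_{J+1}}(z)\ge\frac{|B(u)|\,c_z}{4\ln n}\ge\frac{n^{-\delta/10}}{4\ln^3n}.$$
Since $k\ge n^{\delta/8}$, some sample of line 3 lands in $B(u)$ with probability $1-o(1)$. In that case $a(u)=\ell_J(u)$. This proves Theorem 2.3. ∎

## 7 Recursive Refinement

In this section we prove Theorem 2.4. Fix a frame, and let $\mathcal Z'$ refine $\mathcal Z$, which refines $\mathcal Y$. Coupling walks as in (3) gives
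$$\mathbb E_u\|p_u^{t,\mathcal Z}-p_{a(u)}^t\|\le\eta(\mathcal Z),\qquad \eta(\mathcal Z')\le\eta(\mathcal Z)+2t(\operatorname{cut}(\mathcal Z')-\operatorname{cut}(\mathcal Z)).\tag{6}$$

### 7.1 One Round

We first cluster the anchors. Giving each vertex the label of its anchor could cut too many edges, because some vertices have a poor anchor. So each vertex then takes a vote among the endpoints of its own walks.

Write $q_u^s=p_u^{s,\mathcal Z}$, and let $Q_s$ be the matrix with these rows.

> **Algorithm 3: Refine$(\mathcal Z,s)$**
>
> Assumptions: $\mathcal Z$ refines $\mathcal Y$, and $s\ge t$ is an integer. All randomness is fresh.
>
> 1. For each $Y\in\mathcal Y$ and $b\in A_Y$, repeat the following $\lceil k\ln n\rceil$ times. Draw $x\sim p_b^t$. If $x\in Y$, draw $y\sim q_x^{\Lambda s}$ and record $a(y)$. Otherwise record $b$. Let $\hat\mu_{Y,b}$ be the empirical distribution. These distributions form the *table* of $Y$.
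> 2. Draw clocks, and set $g(u)=\sigma(\hat\mu_{Y(u),a(u)})$.
> 3. For each $u$, let $\hat\nu_u$ be the empirical distribution of $g(y)$ over $s$ samples $y\sim q_u^s$.
> 4. Draw one threshold $\theta\in[1/2,3/4]$ uniformly. Set $L(u)=b$ if $\hat\nu_u(b)>\theta$, and $L(u)=\bot$ if there is no such $b$.
> 5. Return the partition $\mathcal Z'$ with names $(Z(u),L(u))$.

For the analysis, define the ideal label $g^*(u)=\sigma\big(\overline{q_u^{\Lambda s}}\big)$, using the clocks of line 2. Conditioned on $u$ and the tables, it has the law of $a(y)$ for $y\sim q_u^{\Lambda s}$.

**Lemma 7.1.** *Let $\eta=\eta(\mathcal Z)$. Then:*

1. *$\mathbb E[\operatorname{cut}(\mathcal Z')-\operatorname{cut}(\mathcal Z)]\le32\sqrt{\ln n/s}$.*
2. *$\mathbb E\big\|\hat\mu_{Y(u),a(u)}-\overline{q_u^{\Lambda s}}\big\|\le\eta+o(1)$.*
3. *$\Pr[L(u)\ne g^*(u)]\le4\eta+o(1)$.*
4. *There are distributions $\pi_{Z'}$, one for each part of $\mathcal Z'$, with $\mathbb E\|q_u^{\Lambda^2s}-\pi_{Z'(u)}\|\le9\eta+o(1)$.*

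*Proof.* (1) Suppose $L(u)\ne L(v)$. Then $\theta$ lies between $\hat\nu_u(b)$ and $\hat\nu_v(b)$, where $b$ is the strict majority value of one of these two distributions. Over $\theta$, this has probability at most $8\|\hat\nu_u-\hat\nu_v\|_\infty$.

An empirical distribution of $s$ samples has expected $\ell_2$ error at most $s^{-1/2}$. So $u$ and $v$ get different labels with probability at most $8(\|q_u^s-q_v^s\|+2s^{-1/2})$. Let $v$ be one step from $u$ in $G_{\mathcal Z}$, and apply Lemma 4.1.

(2) Let $\mu_{Y,b}$ be the law of one record in line 1. It is supported on at most $k$ points, so $\mathbb E\|\hat\mu_{Y,b}-\mu_{Y,b}\|\le1/\sqrt{\ln n}$.

Let $u\in Y$. If $x$ were drawn from $q_u^t$ instead of $p_{a(u)}^t$, it would lie in $Y$, and the record would have law $\overline{q_u^tQ_{\Lambda s}}$. By (2),
$$\big\|\mu_{Y,a(u)}-\overline{q_u^{\Lambda s}}\big\|\le\|p_{a(u)}^t-q_u^t\|+2/\Lambda .$$
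Now average over $u$ and use (6).

(3) Let $y\sim q_u^s$, so that $y$ is uniform. Item 2 and (4) give $\Pr[g(y)\ne g^*(y)]\le\eta+o(1)$. Lemma 4.1 and (4) give $\Pr[g^*(y)\ne g^*(u)]=o(1)$. Hence
$$\mathbb E[1-\hat\nu_u(g^*(u))]\le\eta+o(1).$$
If $L(u)\ne g^*(u)$, the quantity in brackets is at least $1/4$. Apply Markov's inequality.

(4) Assign $p_b^tQ_{\Lambda^2s}$ to each part with label $b$, and any distribution to parts with label $\bot$. With $y\sim q_u^{\Lambda s}$,
$$\mathbb E\|q_u^{\Lambda^2s}-p^t_{g^*(u)}Q_{\Lambda^2s}\|\le\mathbb E\|q_u^{\Lambda^2s}-q_y^{\Lambda^2s}\|+\mathbb E\|q_y^{\Lambda^2s}-p^t_{a(y)}Q_{\Lambda^2s}\|.$$
The first term is $o(1)$ by Lemma 4.1. The second is at most $\eta+o(1)$ by (2) and (6). By item 3, replacing $g^*$ with $L$ adds at most $8\eta+o(1)$. ∎

### 7.2 One Phase

Item 4 concerns walks in the graph *before* the cut. So a round either shrinks the parts substantially, or shows that the uncut parts were already described by few vectors. We measure this as follows.

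**Definition 7.2.** For $K\ge1$, choose a nonempty set $\Pi_Z$ of at most $K$ distributions for each $Z\in\mathcal Z$. Let $\operatorname{err}_K(\mathcal Z,T)$ be the minimum, over all such choices, of
$$\mathbb E_u\min_{\pi\in\Pi_{Z(u)}}\|p_u^{T,\mathcal Z}-\pi\| .$$

Let $m=\lceil\ln^{2/3}n\rceil$. A *phase* starting from $(\mathcal Z_0,T)$, where $T\ge t$, defines $\mathcal Z_{i+1}=\text{Refine}(\mathcal Z_i,\Lambda T^2)$ for $i<m$. It returns $(\mathcal Z_I,\Lambda^3T^2)$ for a uniform $I\in\{0,\dots,m-1\}$.

**Lemma 7.3.** *Let $K'=(K/\epsilon)^{1/(\epsilon m)}$. Then $\mathbb E\,\eta(\mathcal Z_I)\le\eta(\mathcal Z_0)+o(1)$, and*
$$\mathbb E\operatorname{err}_{K'}(\mathcal Z_I,\Lambda^3T^2)\le2\operatorname{err}_K(\mathcal Z_0,T)+9\eta(\mathcal Z_0)+4\epsilon+o(1).$$

*Proof.* By Lemma 7.1(1), all $m$ rounds together increase the cut by at most $32m\sqrt{\ln n/\Lambda}/T=o(1/T)$ in expectation. By (6), $\mathbb E\,\eta(\mathcal Z_i)\le\eta(\mathcal Z_0)+o(1)$ for all $i$. By (3),
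$$\mathbb E\|p_u^{T,\mathcal Z_m}-p_u^{T,\mathcal Z_0}\|=o(1).$$

Let the sets $\Pi_Z$ attain $e=\operatorname{err}_K(\mathcal Z_0,T)$. Call $u$ *settled* if $p_u^{T,\mathcal Z_m}$ is at distance less than 1 from a member of $\Pi_{Z_0(u)}$. A uniform vertex is unsettled with probability at most $e+o(1)$.

Vectors $p_u^{T,\mathcal Z_m}$ from different parts of $\mathcal Z_m$ have disjoint supports, so they are at distance 2. Hence the settled vertices of a part $Z\in\mathcal Z_0$ occupy at most $K$ parts of $\mathcal Z_m$. Among these parts, those smaller than $\epsilon|Z|/K$ hold at most $\epsilon|Z|$ vertices. Every other settled vertex satisfies
$$\prod_{i<m}\frac{|Z_i(u)|}{|Z_{i+1}(u)|}\le\frac K\epsilon .$$
All factors are at least 1, so at most $\epsilon m$ of them exceed $K'$.

Call a part of $\mathcal Z_{I+1}$ *large* if it has at least a $1/K'$ fraction of its parent in $\mathcal Z_I$. We have shown that $Z_{I+1}(u)$ is large except with probability $e+2\epsilon+o(1)$. Each parent has at most $K'$ large children. Choosing their distributions from Lemma 7.1(4) proves the bound, since every distance is at most 2. ∎

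### 7.3 Proof of Theorem 2.4

**Two phases.** By (6), $\operatorname{err}_k(\mathcal Y,t)\le\eta(\mathcal Y)$. Run two phases starting from $(\mathcal Y,t)$. The first takes $K=k$ to $\exp(O_\epsilon(\ln^{1/3}n))$. The second takes this to $\exp(O_\epsilon(\ln^{-1/3}n))<2$.

We reach a partition $\mathcal Z^\circ$ and the scale $T=\Lambda^9t^4$. By Lemma 7.3, both $e=\operatorname{err}_1(\mathcal Z^\circ,T)$ and $\eta=\eta(\mathcal Z^\circ)$ have expectation $O(\eta(\mathcal Y)+\epsilon)$.

**Finding the distributions.** One more round gives each part a reference distribution that all its vertices can compute. Let $s=\Lambda T^2$ and $\mathcal Z=\text{Refine}(\mathcal Z^\circ,s)$. For a part $Z\subseteq Y$ with label $b$, set $\rho_Z=\hat\mu_{Y,b}$. For label $\bot$, let $\rho_Z$ be uniform on $A_Y$.

Condition on $\mathcal Z^\circ$. Let $q$ denote its PageRank vectors, and let $\omega_u$ be uniform on $Z^\circ(u)$. The vectors $q_v^T$ over $v\in Z^\circ(u)$ average to $\omega_u$, so $\mathbb E_u\|q_u^T-\omega_u\|\le2e$. By (1), the same bound holds at every larger scale. With $y\sim q_u^{\Lambda s}$ we have $\omega_y=\omega_u$, so
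$$\mathbb E\big\|\overline{q_u^T}-\hat\mu_{Y(u),g^*(u)}\big\|\le\mathbb E\|q_u^T-\omega_u\|+\mathbb E\|\omega_y-q_y^{\Lambda s}\|+\mathbb E\big\|\overline{q_y^{\Lambda s}}-\hat\mu_{Y(y),a(y)}\big\|.$$
By Lemma 7.1(2), this is at most $4e+\eta+o(1)$. Replacing $g^*$ with $L$ adds $8\eta+o(1)$. The last round increases the expected cut by $o(1/T)$, so by (3) and (6), passing from $\mathcal Z^\circ$ to $\mathcal Z$ adds $o(1)$. Hence $\mathbb E\zeta=O(\eta(\mathcal Y)+\epsilon)$.

**Probes.** There are at most $2m$ rounds. Fix the part $Y$ of the queried vertex. To simulate a step in a refined graph, we probe $G$ and use a frame query to see whether the neighbor lies in $Y$. Only if it does do we evaluate the refined partition there. So all recursive evaluations stay in $Y$, and only the tables of $Y$ are needed.

Given these tables, evaluating one round at one vertex takes at most $\beta=(\log n)^{O(r)}$ probes, frame queries and evaluations of the previous round. Evaluating round $i$ therefore costs $\beta^{O(i)}$ probes and frame queries.

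We compute the tables of $Y$ once per query, in order of rounds. Each takes $\tilde O(k^2)$ probes, frame queries and evaluations of the previous round. The total cost is $k^2\beta^{O(m)}=k^2n^{o(1)}$. ∎

## 8 Trimming to Induced Expanders

In this section we prove Theorem 2.5. We certify a core in each part, connect it by random walks, and keep only the core and the vertices on these walks. Write $q_u=p_u^{T,\mathcal Z}$, and put
$$\pi_Z=\sum_b\rho_Z(b)\,p_b^t,\qquad\kappa=1/100 .$$

### 8.1 Certifying a Core

We run three kinds of tests, with fresh shared randomness for each vertex or part.

1. A vertex $y$ is *anchored* if it passes $\kappa$-tests for $\|p_y^t-p_{a(y)}^t\|$ and for $\operatorname{leak}_y(\mathcal Z)$.
2. A vertex $u$ is a *core* vertex if it passes $\kappa$-tests for the $q_u$-mass of the unanchored vertices and for $\|\overline{q_u}-\rho_{Z(u)}\|$. Let $C_Z$ be the set of core vertices in $Z$.
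3. A part $Z$ is *live* if it passes a test that accepts when $\pi_Z(C_Z)\ge0.9$ and rejects when $\pi_Z(C_Z)<0.8$.

The first distance is tested by Corollary 5.1, in $G$ itself. The second is between distributions on at most $k$ points, one of which is known, so $O(k+\log n)$ samples suffice. The other quantities are probabilities of events that we can sample, and need $O(\log n)$ samples each.

So each status can be decided with $\tilde O(k)$ oracle calls and $\tilde O(d\sqrt n)$ further probes. Assume from now on that all tests are correct.

**Lemma 8.1.** *All but $O(\zeta n)$ vertices are core vertices of live parts. If $Z$ is live and $(S,S')$ partitions $C_Z$, then*
$$\sum_{u\in S}q_u(S')\ge\tfrac13\min\{|S|,|S'|\}.$$

*Proof.* An anchored vertex $y$ has $\|p_y^{t,\mathcal Z}-p_{a(y)}^t\|\le3\kappa$. For $u\in C_Z$, consider the four distributions
$$q_u,\qquad\sum_yq_u(y)\,p_y^{t,\mathcal Z},\qquad\sum_yq_u(y)\,p_{a(y)}^t,\qquad\pi_Z .$$
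The first two are within $2t/T\le\kappa$ by (2). The next two distances are at most $3\kappa+2\kappa$ and $\kappa$, by the tests that $u$ passed. Hence
$$\|q_u-\pi_Z\|\le7\kappa\quad\text{for all }u\in C_Z.\tag{7}$$

By Markov's inequality, an $O(\zeta)$ fraction of vertices is unanchored. This fraction equals the average $q_u$-mass of the unanchored vertices. Applying Markov's inequality again, only $O(\zeta n)$ vertices are not core.

Suppose $|Z\setminus C_Z|\le\kappa|Z|$. The vectors $q_u$ over $u\in Z$ average to the uniform distribution on $Z$, which by (7) is within $9\kappa$ of $\pi_Z$. Then $\pi_Z(C_Z)\ge0.9$, so $Z$ is live. The remaining parts have total size $O(\zeta n/\kappa)$. This proves the first statement.

The sum in the second statement is symmetric in $S$ and $S'$, so we may assume $\pi_Z(S')\ge0.4$. Then (7) gives $q_u(S')\ge1/3$ for every $u\in S$. ∎

### 8.2 Walks That Can Be Traced Backwards

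A vertex must be able to list all walks through it. Let $\operatorname{rot}(v,i)=(w,j)$ if $vw$ is an edge of $G_{\mathcal Z}$, the vertex $w$ is the $i$-th neighbor of $v$, and $v$ is the $j$-th neighbor of $w$. Let $\operatorname{rot}$ fix all other elements of $V\times[2d]$. This map is an involution.

> **Algorithm 4: Trim**
>
> 1. Repeat independently $D=\Theta(\log n)$ times. Place a particle on each $(v,i)\in V\times[2d]$. Draw the length of a $T$-walk. In each step, draw one uniform shift $x\in[2d]$, and move every particle from its position $(v,i)$ to $\operatorname{rot}(v,i+x)$, with addition modulo $2d$.
> 2. Call a particle's trajectory *useful* if it starts and ends in $C_Z$ for a live part $Z$.
> 3. For each live $Z$, output the part $X_Z$ consisting of $C_Z$ and all vertices on useful trajectories in $Z$. All other vertices become singletons.

Each trajectory is a $T$-walk in $G_{\mathcal Z}$, so $X_Z\subseteq Z$. W.h.p. each has at most $N=O(T\log n)$ vertices, counted with repetition. Every step permutes the particles. So each vertex always holds exactly $2d$ particles, and each edge carries at most two per step.

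A query traces the at most $2dDN$ trajectories through its vertex, forwards and backwards, and tests their endpoints. Evaluating $\operatorname{rot}$ takes two oracle calls and $O(d)$ probes. This gives the cost in Theorem 2.5.

A $t$-walk takes a first step with probability at least $1/2$, so $\operatorname{cut}(\mathcal Z)\le\eta(\mathcal Z)\le\zeta$. Every other edge between output parts has an endpoint outside the live cores. Lemma 8.1 therefore gives $\operatorname{cut}(\mathcal X)=O(\zeta)$.

### 8.3 Expansion

We use two standard results.

- **Cheeger's inequality [SJ89].** Let $M$ be a symmetric stochastic matrix. If $\sum_{u\in S,v\notin S}M(u,v)\ge h|S|$ for every set $S$ of at most half the indices, then the second smallest eigenvalue of $I-M$ is at least $h^2/2$.
- **Matrix Chernoff bound [Tro12].** Consider a sum of independent positive semidefinite matrices of dimension at most $n$, each of spectral norm at most $R$. If its expectation has least eigenvalue at least $\mu$, then its own least eigenvalue is at least $\mu/2$, except with probability $ne^{-\mu/(8R)}$.

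**Lemma 8.2.** *W.h.p., for every live $Z$ and every partition $(S,S')$ of $C_Z$, at least $\frac{dD}{18}\min\{|S|,|S'|\}$ useful trajectories have one end in each side.*

*Proof.* For each repetition, form a multigraph on $C_Z$ by joining the ends of each useful trajectory. Its degrees are at most $4d$, so its Laplacian has spectral norm at most $8d$. The expected multiplicity of an edge $uv$ is $4d\,q_u(v)$.

Add loops to the weights $q_u(v)$ on $C_Z$ to make them stochastic. By Lemma 8.1 and Cheeger's inequality, the expected Laplacian has second eigenvalue at least $4d/18$.

Apply the matrix Chernoff bound to the $D$ repetitions, on the space orthogonal to the constant vector. Except with probability $ne^{-D/288}$, the sum of the Laplacians has second eigenvalue at least $dD/9$. Then the cut $(S,S')$ has at least $\frac{dD}9|S||S'|/|C_Z|$ edges. Take a union bound over $Z$. ∎

*Proof of Theorem 2.5.* Only the expansion remains. Let $S\subseteq X_Z$ and $b=|E(S,X_Z\setminus S)|$. Exchanging the sides if necessary, assume $S$ contains at most half of $C_Z$.

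Useful trajectories in $Z$ stay inside $X_Z$, and at most $2DNb$ of them cross the cut. By Lemma 8.2,
$$|S\cap C_Z|\le36Nb/d .$$
Every vertex of $S\setminus C_Z$ lies on a useful trajectory that crosses the cut or starts in $S\cap C_Z$. The number of such trajectories is at most
$$2DNb+2dD\,|S\cap C_Z|\le74DNb .$$
Each has at most $N$ vertices, so $|S|\le110DN^2b$. Thus $X_Z$ induces a $\phi$-expander with $\phi=1/(110DN^2)=\Omega(T^{-2}\log^{-3}n)$. ∎

## A Lower Bound

Goldreich and Ron [GR02] show that $\Omega(\sqrt n)$ probes are needed to distinguish two kinds of graphs of maximum degree 3. The first kind are $h$-expanders, for an absolute constant $h>0$. The second kind are disjoint unions of two graphs on $n/2$ vertices.

Take an oracle with the guarantees of Theorem 1.1 or 1.2, for $\epsilon<h/30$ and any $\phi>0$.

On a graph of the first kind, some part has more than $0.9n$ vertices. Otherwise a union of parts has size between $0.1n$ and $0.9n$, and at least $0.1hn>3\epsilon n$ edges are cut. On a graph of the second kind, every part lies in one connected component, so it has at most $n/2$ vertices.

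Two random vertices therefore share a part with probability at least $0.81$ in the first case, and at most $1/2$ in the second. A constant number of queries distinguishes the cases, so the oracle needs $\Omega(\sqrt n)$ probes per query.
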